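\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmannounce}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\AR}{A_{\mathbb{R}}}
\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\PLCA}{\mathsf{PLCA}}
\newcommand{\LA}{\mathsf{LCA}^{\ast}_{\mathfrak{A}}}
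\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Kb}{\mathcal{K}^{b}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\eend}{end}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BGL}{BGL}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title[The relative $K$-group beyond Gorenstein orders]{Locally compact modules and the relative $K$-group in the ETNC beyond Gorenstein orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

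\begin{abstract}
Braunling attached to every order a category of locally compact modules, and showed for Gorenstein orders that its $K_1$ is the relative $K$-group of the ETNC. We determine all localizing invariants of the same category for every order. In general $K_1$ is a ray class version of the relative $K$-group, whose modulus is the trace ideal of the dualizing module. It follows that Braunling's long exact sequence exists if and only if the order is Gorenstein. Our fiber sequence extends to orders in non-semisimple algebras, and to all finitely generated rings.
\end{abstract}
\maketitle

\section{Introduction}

In the equivariant Tamagawa number conjecture (ETNC) of Burns and Flach \cite{BF} one fixes an order $\A$ in a finite-dimensional semisimple $\Q$-algebra $A$. Tamagawa numbers are then classes in the relative $K$-group $K_0(\A,\R)$ of the ring map $\A\to\AR:=A\otimes_\Q\R$. Building on Clausen's work for $\A=\Z$ \cite{Cl}, Braunling proposed to interpret this group as $K_1$ of a category of locally compact $\A$-modules, and so in terms of an equivariant Haar measure. The category $\LCA_\A$ of all such modules achieves this for regular orders. For other orders it yields relative $G$-theory instead \cite{Br1,BHR}.

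To reach integral group rings, Braunling \cite{Br3} introduced a smaller category $\LA$. It is built from discrete projective and compact injective modules by taking extensions and direct summands. It is defined for every order and is compatible with Pontryagin duality. His main theorem says that for \emph{Gorenstein} orders there is an exact sequence
\begin{equation}\label{eq:old}
\cdots\to K_1(\AR)\to K_1(\LA)\to K_0(\A)\to K_0(\AR)\to K_0(\LA)\to K_{-1}(\A)\to0
\end{equation}
and an isomorphism $K_1(\LA)\cong K_0(\A,\R)$. Later papers such as \cite{BHR,BHR2,Ma} study the category of all locally compact modules over $\A$ or $A$. We know of no computation of $K(\LA)$ for a non-Gorenstein order in the literature. Such orders are common: every number field of degree at least three contains infinitely many.

We leave the category unchanged and remove the hypothesis. A new term then appears. Let $\omega:=\Hom_\Z(\A,\Z)$, let $\omega^\dagger:=\Hom_\A(\omega,\A)$ be its dual as a right module, and let
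\[
\ft:=\operatorname{im}\bigl(\omega^\dagger\otimes_\A\omega\to\A\bigr)
\]
be its trace ideal. The ring $\A/\ft$ is finite, and it is zero exactly for Gorenstein orders. It has a derived version, a connective ring spectrum
\[
\Lambda=\operatorname{cofib}\bigl(\omega^\dagger\otimes^L_\A\omega\to\A\bigr)
\]
with finite homotopy groups and $\pi_0\Lambda=\A/\ft$, see Definition \ref{def:Lambda}.

\begin{thmannounce}\label{ann1}
Let $\A$ be any order in a finite-dimensional semisimple $\Q$-algebra $A$. For every localizing invariant $K$ there is a canonical fiber sequence
\[
K(\A)\longrightarrow K(\AR)\oplus K(\Lambda)\longrightarrow K(\LA).
\]
For algebraic $K$-theory, $K_n(\Lambda)$ is finite for $n\geq1$ and equals $K_n(\A/\ft)$ for $n\leq1$. There is a canonical isomorphism
\[
K_1(\LA)\cong K_0(\A,\AR\times\A/\ft)
\]
with the relative $K$-group of the ring map $\A\to\AR\times\A/\ft$.
\end{thmannounce}

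See Theorems \ref{thm:main} and \ref{thm:ray} and Lemma \ref{lem:KLambda}. So a generator of $K_1(\LA)$ is a pair of projective modules which are identified over $\R$ and also modulo $\ft$, as in the definition of a ray class group. This lets us measure the distance to the Burns--Flach group, and it gives a converse to Braunling's theorem.

\begin{thmannounce}\label{ann2}
For $\A$ as above there are canonical maps $\rho_n\colon K_n(\LA)\to K_{n-1}(\A,\R)$, with finite kernel for $n\geq1$ and finite cokernel for $n\geq2$. If $\A$ is commutative, the sequence
\[
0\longrightarrow(\A/\ft)^\times\longrightarrow K_1(\LA)\overset{\rho_1}{\longrightarrow}K_0(\A,\R)\longrightarrow0
\]
is exact. For every $\A$, an exact sequence of the shape \eqref{eq:old}, with any choice of homomorphisms, exists if and only if $\A$ is Gorenstein.
\end{thmannounce}

See Theorem \ref{thm:ray}, Corollary \ref{cor:comm} and Theorem \ref{thm:converse}. For instance, the order $\{(a,b,c)\in\Z^3: a\equiv b\equiv c \bmod 3\}$ has
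\[
K_1(\LA)\cong\R^3\oplus(\Z/2)^3\qquad\text{but}\qquad K_0(\A,\R)\cong\R^3\oplus(\Z/2)^2 .
\]

Neither the semisimplicity of $A$ nor the finiteness of $\A$ over $\Z$ is needed to obtain a fiber sequence.

\begin{thmannounce}\label{ann3}
Let $R$ be a finitely generated ring, not necessarily commutative, or a localization of one. There is a connective ring spectrum $R_\infty$ under $R$ such that every localizing invariant has a canonical fiber sequence
\[
K(R)\longrightarrow K(R_\infty)\longrightarrow K(\LCA^\ast_R).
\]
If $R=\A$ is an order in an arbitrary finite-dimensional $\Q$-algebra $A$, then $R_\infty$ is the homotopy pullback $\AR\times_{\Lambda_\R}\Lambda$, where $\Lambda_\R$ is the base change of $\Lambda$ to $\R$.
\end{thmannounce}

This combines Theorems \ref{thm:general} and \ref{thm:pullback}.

The proof in \cite{Br3} resolves modules by vector modules and discrete projectives. This relies on $\omega$ being projective. Our starting point is that $\LA$ is hereditary for every ring. For an order, the relevant part of its derived category then has an explicit tilting object, corresponding to $\A\oplus\omega\oplus\omega_\R$.

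Several ideas are borrowed. Comparing two localization sequences and applying an Eilenberg swindle follows \cite{Br1,Br3}, and dividing out the compact modules first follows \cite{BHR}. Land and Tamme \cite{LT} also repair a fiber sequence by means of an endomorphism ring in a Verdier quotient. The ring $\Lambda$ is an instance of the derived quotients of \cite{Dr,KY,BCL}. For commutative rings, the trace ideal of the canonical module is studied in \cite{HHS}.

\section{Conventions}

Rings are associative and unital, and modules are right modules by default. Ring spectra are $\mathbb E_1$-rings. We put $\T=\R/\Z$ and write $(-)^\vee$ for the Pontryagin dual. The category of direct summands of finite sums of copies of $X$ is $\add X$. Numbered references to \cite{Br3} are to its arXiv version of October 2019.

For exact categories we follow \cite{Bu}. We write $D^b(\mathsf E)$ for the bounded derived $\infty$-category of $\mathsf E$, and $\Kb(\mathsf A)$ for that of an additive category with its split exact structure. Idempotent completion is denoted by $(-)^{ic}$ and commutes with $D^b$ \cite{BS}. In a stable $\infty$-category, $\map(X,Y)$ is the mapping spectrum, $\eend(X)$ is the endomorphism ring spectrum, and $\gen{\mathsf S}$ is the thick subcategory generated by $\mathsf S$. For $X,Y\in\mathsf E$, the group $\pi_{-n}\map(X,Y)$ is the Yoneda group $\Ext^n_{\mathsf E}(X,Y)$, and is zero for $n<0$ \cite[\S4.2]{Kr}. By Morita theory, $\gen G^{ic}\simeq\Perf(\eend(G))$, naturally in exact functors \cite[\S7.1.2]{Lu}.

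We use the following standard facts on the Verdier quotient of a small stable $\infty$-category $\cC$ by a thick subcategory $\cN$, see \cite[\S5]{BGT} and \cite[\S I.3]{NS}.
\begin{enumerate}
\item[(V1)] Each $Y\in\cC$ lies in an essentially unique fiber sequence $Y'\to Y\to Y''$ in $\Ind\cC$ with $Y'\in\Ind\cN$ and $\map(\cN,Y'')=0$. One has $\map_{\cC/\cN}(X,Y)\simeq\map(X,Y'')$.
\item[(V2)] In particular, if $\map(\cN,Y)=0$, then $\map_{\cC/\cN}(X,Y)\simeq\map_\cC(X,Y)$. Also, if $\cC'\subseteq\cC$ is a full stable subcategory containing $\mathsf S$, then $\cC'/\gen{\mathsf S}\to\cC/\gen{\mathsf S}$ is fully faithful.
\item[(V3)] If $\cN=\gen G$, then $Y'=\map(G,Y)\otimes_{\eend(G)}G$. So there is a fiber sequence
\[
\map_\cC(G,Y)\otimes_{\eend(G)}\map_\cC(X,G)\longrightarrow\map_\cC(X,Y)\longrightarrow\map_{\cC/\gen G}(X,Y),
\]
which is natural in exact functors.
\end{enumerate}

A \emph{localizing invariant} is a functor $K$ from small stable $\infty$-categories to a stable $\infty$-category which inverts idempotent completions and sends Verdier sequences to fiber sequences. Unlike \cite{BGT}, we do not ask that it preserve filtered colimits. We write $K(\mathsf E)=K(D^b(\mathsf E))$ and $K(R)=K(\Perf R)$. For a ring map $R\to S$, the fiber of $K(R)\to K(S)$ is $K(R,S)$, and $K(\A,\R):=K(\A,\AR)$.

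The symbol $K_n$ always refers to non-connective algebraic $K$-theory. For idempotent complete exact categories and $n\geq0$ it agrees with Quillen's $K_n$ \cite{Sch}. The group $K_0(R,S)$ is the classical relative group generated by triples $[P,\varphi,Q]$ \cite[IV.1.11]{We}.

\section{PI-presentations}

Let $\mathsf C$ be a weakly idempotent complete exact category. Let $\mathsf P$ and $\mathsf I$ be full additive subcategories consisting of projective and of injective objects respectively. Following \cite[\S3]{Br3}, a \emph{PI-presentation} of $X$ is an exact sequence
\[
P\hookrightarrow X\twoheadrightarrow I\qquad(P\in\mathsf P,\ I\in\mathsf I),
\]
and $\mathsf C\langle\mathsf P,\mathsf I\rangle$ is the full subcategory of objects admitting one. It is closed under extensions in $\mathsf C$ \cite[Corollary 3.3]{Br3}, and hence exact. We assume that it is essentially small, as it is in all our applications.

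\begin{lemma}\label{lem:hered}
Let $\mathsf E=\mathsf C\langle\mathsf P,\mathsf I\rangle$ and $X,Y\in\mathsf E$. In $D^b(\mathsf E)$ we have
\[
\pi_0\map(X,Y)=\Hom_{\mathsf C}(X,Y),\qquad\pi_{-1}\map(X,Y)=\Ext^1_{\mathsf C}(X,Y),
\]
and all other homotopy groups vanish. In particular, enlarging $\mathsf P$ or $\mathsf I$ induces a fully faithful functor on bounded derived categories.
\end{lemma}

\begin{proof}
The two formulas hold because $\mathsf E$ is full and closed under extensions. Let $n\geq2$. By the Yoneda description, any morphism $X\to Y[n]$ is a composite $X\to Z[1]\to Y[n]$ with $Z\in\mathsf E$. Choose a PI-presentation $P\hookrightarrow Z\twoheadrightarrow I$. The composite $X\to Z[1]\to I[1]$ vanishes since $I$ is injective. Hence our morphism factors through a morphism $P[1]\to Y[n]$. The latter lies in $\Ext^{n-1}_{\mathsf E}(P,Y)$, which is zero since $P$ is projective. The last claim follows because $\mathsf E$ generates $D^b(\mathsf E)$.
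\end{proof}

Now let $R$ be a ring. Let $\LCA_R$ be the category of locally compact Hausdorff abelian groups with a right action of $R$ by continuous endomorphisms. It is quasi-abelian. The admissible monics are the closed embeddings, the admissible epics are the open surjections, and $(-)^\vee$ is an exact equivalence $\LCA_R^{op}\simeq\LCA_{R^{op}}$. All this is inherited from the case $R=\Z$, as for orders in \cite[\S3]{Br1}. Unadorned $\Hom$ and $\Ext^1$ are taken in $\LCA_R$.

Let $P_\oplus(R)$ consist of the at most countable direct sums of finitely generated projective modules, with the discrete topology. These are projective in $\LCA_R$. Let $I_\Pi(R)$ consist of the Pontryagin duals of the objects of $P_\oplus(R^{op})$. These are compact and injective. As in \cite{Br3}, put
\[
\PLCA_R:=\LCA_R\langle P_\oplus(R),I_\Pi(R)\rangle,\qquad\LCA^\ast_R:=\PLCA_R^{ic}.
\]
We regard $\LCA_R^\ast$ as a full subcategory of $\LCA_R$.

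\begin{definition}
A ring $R$ is \emph{essentially finitely generated} if there is an epimorphism $R_0\to R$ in the category of rings, with $R_0$ a finitely generated ring.
\end{definition}

This includes all localizations of finitely generated rings, and it passes to $R^{op}$. We use it through the fact that $R_0$-linear maps between $R$-modules are $R$-linear.

\begin{lemma}\label{lem:finite}
Let $R$ be essentially finitely generated, $C$ a compact module, $D$ a discrete module and $i\in\{0,1\}$. Every class in $\Ext^i(C,D)$ maps to zero in $\Ext^i(C,D/F)$ for some finitely generated submodule $F\subseteq D$.
\end{lemma}

\begin{proof}
A morphism $C\to D$ has finite image, which settles $i=0$. Let $D\hookrightarrow X\overset{q}{\twoheadrightarrow}C$ be an extension. As $q$ is open and $C$ is compact, there is a compact neighbourhood $U=-U$ of $0$ in $X$ with $q(U)=C$. Let $r_1,\dots,r_m$ generate the ring $R_0$. The set
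\[
S:=D\cap\Bigl((U+U+U)\cup\bigcup\nolimits_j(Ur_j+U)\Bigr)
\]
is compact and discrete, hence finite. Let $F$ be the $R$-submodule it generates, and let $\overline U$ be the image of $U$ in $X/F$.

Given $u,u'\in U$, choose $u''\in U$ with $q(u'')=q(u+u')$. Then $u+u'-u''\in S$. So $\overline U$ is a subgroup. In the same way $\overline Ur_j\subseteq\overline U$, so $\overline U$ is a compact $R_0$-submodule. The map $\overline U\to C$ is onto, and it is injective because $U\cap D\subseteq S$. Its inverse is a continuous $R_0$-linear section of $X/F\to C$. This section is then $R$-linear, so the extension splits modulo $F$.
\end{proof}

\section{Construction of the ring $R_\infty$}

In this section $R$ is essentially finitely generated. Let $J:=R^\vee\in I_\Pi(R)$ be the dual of the free left module of rank one, so that $\End(J)=R$. Put $\cD:=D^b(\PLCA_R)$, and consider its thick subcategories
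\[
\cP_f:=\gen R\ \subseteq\ \cP:=\gen{P_\oplus(R)},\qquad\cI_f:=\gen J\ \subseteq\ \cI:=\gen{I_\Pi(R)}.
\]

\begin{definition}
Let $R_\infty:=\eend_{\cD/\cI_f}(R)$. It receives a ring map from $R=\eend_\cD(R)$.
\end{definition}

By (V3) there is a fiber sequence
\[
\map_\cD(J,R)\otimes^L_RJ\longrightarrow R\longrightarrow R_\infty .
\]
By Lemma \ref{lem:hered}, $\map_\cD(J,R)$ has only the homotopy groups $\Hom(J,R)$ and $\Ext^1(J,R)$, in degrees $0$ and $-1$. Hence $R_\infty$ is connective.

\begin{lemma}\label{lem:orth}
Let $I\in\cI$ and $P\in\cP$. Then $\map(I,P)=0$ both in $\cD/\cP_f$ and in $\cD/\cI_f$.
\end{lemma}

\begin{proof}
We may assume that $I\in I_\Pi(R)$ and $P=\bigoplus_{k\geq1}P_k$, with each $P_k$ finitely generated projective. Write $P_{\leq m}=\bigoplus_{k\leq m}P_k$. In $\Ind\cD$ we have the fiber sequence
\[
\colim_mP_{\leq m}\longrightarrow P\longrightarrow\colim_mP/P_{\leq m}.
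\]
The first term lies in $\Ind\cP_f$. The functor $\map(R,-)$ vanishes on the third term, since each element of $P$ lies in some $P_{\leq m}$. So (V1) gives
\[
\map_{\cD/\cP_f}(I,P)\simeq\colim_m\map_\cD(I,P/P_{\leq m}).
\]
By Lemma \ref{lem:hered}, the homotopy groups of this spectrum are $\colim_m\Ext^i(I,P/P_{\leq m})$ for $i=0,1$. They vanish by Lemma \ref{lem:finite}, because a finitely generated submodule of $P/P_{\leq m}$ maps to zero in $P/P_{\leq m'}$ for large $m'$.

Pontryagin duality identifies $\cD^{op}$ with the corresponding category for $R^{op}$. It exchanges $\cP$ with $\cI$ and $\cP_f$ with $\cI_f$. So the second claim is the first one for $R^{op}$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $R$ be essentially finitely generated and let $K$ be a localizing invariant. There is a canonical fiber sequence
\[
K(R)\longrightarrow K(R_\infty)\longrightarrow K(\LCA_R^\ast),
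\]
whose first map is induced by $R\to R_\infty$.
\end{theorem}

\begin{proof}
Let $\cQ:=\cD/\cI$, and let $\cQ_f\subseteq\cQ$ be the thick subcategory generated by $R$. We have a map of Verdier sequences
\begin{equation}\label{eq:ladder}
\vcenter{\xymatrix{
\cP_f\ar[r]\ar[d]&\cP\ar[r]\ar[d]&\cP/\cP_f\ar[d]\\
\cQ_f\ar[r]&\cQ\ar[r]&\cQ/\cQ_f.
}}
\end{equation}

(Step 1) Since $\cQ=(\cD/\cI_f)/\gen\cI$, Lemma \ref{lem:orth} and (V2) give $\eend_\cQ(R)\simeq R_\infty$. So up to idempotent completion the left vertical functor is $\Perf(R)\to\Perf(R_\infty)$.

(Step 2) The right vertical functor is the composite
\[
\cP/\cP_f\longrightarrow\cD/\cP_f\longrightarrow(\cD/\cP_f)/\gen\cI=\cQ/\cQ_f.
\]
It is fully faithful by (V2) and Lemma \ref{lem:orth}. If $P\hookrightarrow X\twoheadrightarrow I$ is a PI-presentation, then $P\simeq X$ in $\cQ$. So the essential image is a stable subcategory containing all objects of $\PLCA_R$, and the functor is an equivalence. Hence $K$ sends the left square of \eqref{eq:ladder} to a cartesian square.

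(Step 3) There are no higher extensions between projectives, nor between injectives. So $\cP$ and $\cI$ agree with $\Kb(P_\oplus(R))$ and $\Kb(I_\Pi(R))$ up to idempotent completion. Countable sums, respectively products, give exact endofunctors $E$ with $\mathrm{id}\oplus E\simeq E$. Thus $K(\cP)=K(\cI)=0$. We obtain a fiber sequence $K(\cP_f)\to K(\cQ_f)\to K(\cQ)$ and equivalences $K(\cQ)\simeq K(\cD)\simeq K(\LCA^\ast_R)$.
\end{proof}

\section{Arbitrary orders}

\subsection{Definitions}

From now on an \emph{order} is any ring $\A$ whose additive group is free of finite rank. We put $A=\A\otimes\Q$, and assume $A$ to be semisimple only where we say so. Applying $\Hom_\Z(\A,-)$ to $\Z\hookrightarrow\R\twoheadrightarrow\T$ gives an exact sequence of locally compact bimodules
\begin{equation}\label{eq:std}
\omega\hookrightarrow W\twoheadrightarrow J,\qquad W=\omega\otimes\R.
\end{equation}
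For $X\in\LCA_\A$ and $G\in\{\Z,\R,\T\}$, evaluation at $1\in\A$ is a bijection
\begin{equation}\label{eq:adj}
\Hom\bigl(X,\Hom_\Z(\A,G)\bigr)\cong\Hom_{\LCA_\Z}(X,G).
\end{equation}
Therefore the left actions give $\End(\omega)=\A$ and $\End(W)=\AR$. Also $W$ is injective in $\LCA_\A$, because $\R$ is injective in $\LCA_\Z$ \cite{Mo}.

A \emph{vector module} is an object of $\LCA_\A$ with underlying group $\R^n$. For a vector module $V$ and a discrete module $D$ we have
\begin{equation}\label{eq:vec}
\Hom(V,D)=\Ext^1(V,D)=0 .
\end{equation}
Indeed $V$ is connected. Moreover, an extension of $V$ by $D$ is a covering space of $V$, so its identity component is a submodule mapping isomorphically to $V$.

The order $\A$ is \emph{Gorenstein} if $\omega$ is a projective generator, that is, if $\add\omega=\add\A$ \cite[Definition 5.2]{Br3}. Define $\omega^\dagger$ and $\ft$ as in the introduction.

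\begin{definition}\label{def:Lambda}
Let $\Lambda$ be the endomorphism ring spectrum of $\A$ in
\[
\Kb(\add(\A\oplus\omega))/\gen\omega .
\]
Let $\Lambda_\R$ be that of $\AR$ in $\cV/\gen W$, where $\cV:=\Kb(\add(\AR\oplus W))$.
\end{definition}

The quotient functors and $-\otimes\R$ give compatible ring maps $\A\to\Lambda\to\Lambda_\R$ and $\A\to\AR\to\Lambda_\R$. By (V3), $\Lambda$ is the cofiber of the evaluation map $\omega^\dagger\otimes_\A^L\omega\to\A$. So it is connective, with finitely generated homotopy groups
\begin{equation}\label{eq:pi}
\begin{gathered}
\pi_0\Lambda=\A/\ft,\qquad\pi_1\Lambda=\ker(\omega^\dagger\otimes_\A\omega\to\A),\\
\pi_n\Lambda=\Tor^\A_{n-1}(\omega^\dagger,\omega)\quad\text{for }n\geq2.
\end{gathered}
\end{equation}
The same formula over $\R$ and flat base change give $\pi_\ast\Lambda_\R=\pi_\ast\Lambda\otimes\R$.

\begin{lemma}\label{lem:Lambda}
Let $\A$ be an order.
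\begin{enumerate}
\item We have $\Lambda=0$ if and only if $\ft=\A$, if and only if $\A$ is Gorenstein.
\item If $\A/\ft$ is finite, then all $\pi_n\Lambda$ are finite and $\Lambda_\R=0$. This is the case if $A$ is semisimple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A ring spectrum vanishes if and only if its $\pi_0$ does. The condition $\ft=\A$ says that some $\omega^k$ surjects onto $\A$, that is, $\A\in\add\omega$. This holds for Gorenstein orders. Conversely assume it, and complete at a prime $p$. The Krull--Schmidt theorem holds for finitely generated $\A_p$-modules. The modules $\A_p$ and $\omega_p$ have isomorphic endomorphism rings, so $\add\A_p$ and $\add\omega_p$ have the same finite number of indecomposables. The inclusion $\add\A_p\subseteq\add\omega_p$ is therefore an equality. So $\omega_p$ is projective for all $p$, and $\omega$ is projective.

(2) Each $\pi_n\Lambda$ is a finitely generated abelian group and a module over $\A/\ft$. This gives the first claim. If $A$ is semisimple, the trace form gives $\omega\otimes\Q\cong A$, and hence $\ft\otimes\Q=A$.
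\end{proof}

\subsection{Computations}

We now compute $\A_\infty$. It is convenient to adjoin the injective object $W$. Let $\mathsf I'$ consist of the modules $I\oplus W^n$ with $I\in I_\Pi(\A)$ and $n\geq0$, and put
\[
\mathsf E':=\LCA_\A\langle P_\oplus(\A),\mathsf I'\rangle,\qquad\cD':=D^b((\mathsf E')^{ic}),\qquad\cC:=\gen{\A,J,W}\subseteq\cD'.
\]
By Lemma \ref{lem:hered}, $\cD\to\cD'$ is fully faithful. So by (V2),
\begin{equation}\label{eq:Cbar}
\A_\infty\simeq\eend_{\overline\cC}(\A),\qquad\text{where }\overline\cC:=\cC/\gen J.
\end{equation}
The module $\omega$ need not belong to $(\mathsf E')^{ic}$. The fiber of $W\to J$ in $\cD'$ will serve as a substitute.

\begin{proposition}\label{prop:tilt}
Let $\mathsf T:=\add(\A\oplus\omega\oplus W)\subseteq\LCA_\A$. There is an equivalence $\cC\simeq\Kb(\mathsf T)$ which is the identity on $\add(\A\oplus W)$ and sends $J$ to the cone of $\omega\hookrightarrow W$.
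\end{proposition}

\begin{proof}
Let $\tilde\omega$ be the fiber of $W\to J$ in $\cD'$. Then $\cC=\gen{\A\oplus\tilde\omega\oplus W}$. Let $\Phi\colon\cD'\to D^b(\LCA_\A)$ be induced by the inclusion. (To keep the target small, restrict it to second countable modules.) By \eqref{eq:std}, $\Phi(\tilde\omega)=\omega$.

We claim that for $X,Y\in\{\A,\tilde\omega,W\}$ the spectrum $\map(X,Y)$ is concentrated in degree zero, and that $\Phi$ identifies it with $\Hom(\Phi X,\Phi Y)$. Granting this, $\eend(\A\oplus\tilde\omega\oplus W)$ is the ordinary ring $\End(\A\oplus\omega\oplus W)$, and the morphism $\tilde\omega\to W$ corresponds to the inclusion. The proposition then follows by Morita theory.

(Case $Y=W$ or $\tilde\omega$) The objects $W$ and $J$ are injective both in $\mathsf E'$ and in $\LCA_\A$. So $\Phi$ is an equivalence on $\map(X,W)$ and $\map(X,J)$ for $X\in\mathsf E'$. By exactness in both variables, it is an equivalence on $\map(X,W)$ and $\map(X,\tilde\omega)$ for all $X\in\cD'$. Now let $M\in\{\A,\omega,W\}$. In $D^b(\LCA_\A)$ the spectrum $\map(M,W)$ lies in degree zero. By \eqref{eq:adj}, $\map(M,\omega)$ is the fiber of
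\[
\Hom_{\LCA_\Z}(M,\R)\longrightarrow\Hom_{\LCA_\Z}(M,\T).
\]
This map is onto because $M$ is $\Z^n$ or $\R^n$ as a group. So its fiber lies in degree zero too.

(Case $Y=\A$) The claim is clear for $X=\A$. For $X=W$ both sides vanish, by \eqref{eq:vec} and Lemma \ref{lem:hered}. It follows that the connecting map
\[
\map(\tilde\omega,\A)\longrightarrow\map(J,\A)[1]
\]
is an equivalence. We have $\Hom(J,\A)=0$ since $J$ is connected. So by Lemma \ref{lem:hered} the target is $\Ext^1(J,\A)$, placed in degree zero. By \eqref{eq:vec}, the connecting map $\Hom(\omega,\A)\to\Ext^1(J,\A)$ in $\LCA_\A$ is also bijective. The functor $\Phi$ commutes with connecting maps and is the identity on $\Ext^1(J,\A)$. This proves the claim for $X=\tilde\omega$.
\end{proof}

Note that the groups $\Ext^i_\A(\omega,\A)$ for $i>0$ do not show up in $\cC$, so $\Phi$ need not be fully faithful.

\begin{theorem}\label{thm:pullback}
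For every order $\A$ there is an equivalence of ring spectra under $\A$,
\[
\A_\infty\simeq\AR\times_{\Lambda_\R}\Lambda .
\]
If $\A/\ft$ is finite, for example if $A$ is semisimple, then $\A_\infty\simeq\AR\times\Lambda$.
\end{theorem}

\begin{proof}
Identify $\cC$ with $\Kb(\mathsf T)$. The additive functor $F(X):=\Hom_\R(\Hom_{\LCA_\Z}(X,\R),\R)$ on $\mathsf T$ sends a lattice $L$ to $L\otimes\R$ and fixes vector modules. It inverts $\omega\hookrightarrow W$, so it induces $F\colon\overline\cC\to\cV$. Consider the commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\overline\cC\ar[r]\ar[d]_F&\overline\cC/\gen W\ar[d]\\
\cV\ar[r]&\cV/\gen W.
}}
\end{equation}

(Step 1) We have $\overline\cC/\gen W=\cC/\gen{W,\omega}$. Since $\Hom(W,\A\oplus\omega)=0$, the functor $\Kb(\add(\A\oplus\omega))\to\cC/\gen W$ is fully faithful by (V2). Again by (V2), it remains so after dividing both sides by $\gen\omega$. So the endomorphism ring of $\A$ in the upper right corner is $\Lambda$, and the right vertical functor induces the map $\Lambda\to\Lambda_\R$ defined above. Taking endomorphisms of $\A$ in \eqref{eq:square} and using \eqref{eq:Cbar}, we get a map
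\[
\A_\infty\longrightarrow\AR\times_{\Lambda_\R}\Lambda
\]
of ring spectra under $\A$.

(Step 2) This map is an equivalence if $F$ identifies the fibers of $\A_\infty\to\Lambda$ and $\AR\to\Lambda_\R$. By (V3) with $G=W$, it suffices that $F$ be an equivalence on
\[
\map_{\overline\cC}(\A,W),\qquad\map_{\overline\cC}(W,W),\qquad\map_{\overline\cC}(W,\A).
\]
We have $\map_\cC(J,W)=0$, because $J$ is compact and $W$ is an injective vector module. By (V2) the first two spectra are therefore $\Hom(\A,W)=W$ and $\End(W)=\AR$. On these $F$ is bijective.

(Step 3) In $\cC$ we have
\[
\map(W,\A)=0,\qquad\map(J,\A)=\omega^\dagger[-1],\qquad\map(W,J)=\AR.
\]
The last identification is one of bimodules over $\End(J)=\A$ and $\End(W)=\AR$. So (V3) with $G=J$ gives
\[
\map_{\overline\cC}(W,\A)\simeq\omega^\dagger\otimes^L_\A\AR=\omega^\dagger\otimes\R .
\]
This is a real vector space in degree zero, with $\R$ acting through $\End(W)$. The functor $F$ maps it linearly to $\Hom_{\AR}(W,\AR)=\omega^\dagger\otimes\R$, which has the same finite dimension. For $f\in\omega^\dagger$, the morphism $W\xleftarrow{\sim}\omega\xrightarrow{f}\A$ of $\overline\cC$ is sent to $f\otimes1$. So the linear map is surjective, and hence bijective.

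The last assertion follows from Lemma \ref{lem:Lambda}.
\end{proof}

\begin{lemma}\label{lem:vector}
Let $A$ be semisimple. Then all vector modules lie in $\LA$. The restriction of $K(\A_\infty)\to K(\LA)$ to the summand $K(\AR)$ is induced by viewing finitely generated $\AR$-modules as vector modules.
\end{lemma}

\begin{proof}
Since $\omega\otimes\Q\cong A$, the category $\add W$ consists of all vector modules, and there is an injection $\omega\hookrightarrow\A$. Let $X$ be the pushout of the admissible monics $\omega\hookrightarrow\A$ and $\omega\hookrightarrow W$. Then $\A\hookrightarrow X\twoheadrightarrow J$ is a PI-presentation. The admissible monic $W\hookrightarrow X$ splits because $W$ is injective. Hence $W\in\LA$, and so $\cD'\simeq D^b(\LA)$.

In $\overline\cC$ the object $W$ is a retract of $X\simeq\A$, so $\overline\cC^{ic}\simeq\Perf(\A_\infty)$. The map $K(\A_\infty)\to K(\LA)\simeq K(\cD'/\gen\cI)$ is induced by $\overline\cC\to\cD'/\gen\cI$. The equivalence $\overline\cC^{ic}\simeq\Perf(\AR)\times\Perf(\Lambda)$ has as components $F$ and the quotient by $\gen W$. It therefore identifies $\Kb(\add W)\to\overline\cC$ with the inclusion of the first factor.
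\end{proof}

\section{Main theorems}

\begin{theorem}\label{thm:main}
Let $\A$ be any order and $K$ a localizing invariant. There is a canonical fiber sequence
\[
K(\A)\longrightarrow K(\AR\times_{\Lambda_\R}\Lambda)\longrightarrow K(\LA).
\]
If $A$ is semisimple, it reads
\[
K(\A)\longrightarrow K(\AR)\oplus K(\Lambda)\longrightarrow K(\LA).
\]
Here the first map is base change, and $K(\AR)\to K(\LA)$ is induced by the inclusion of the vector modules.
\end{theorem}

\begin{proof}
An order is a finitely generated ring. Combine Theorem \ref{thm:general}, Theorem \ref{thm:pullback} and Lemma \ref{lem:vector}.
\end{proof}

For Gorenstein orders $\Lambda=0$, and we get a fiber sequence as in \cite[Theorem 6.1]{Br3}, now also for non-semisimple $A$.

From here on $K$ is non-connective algebraic $K$-theory. By passing to cofibers, the ring maps $\A_\infty\to\AR\times\A/\ft$ and $\A_\infty\to\AR$ induce
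\[
\sigma\colon K(\LA)\to\Sigma K(\A,\AR\times\A/\ft)\qquad\text{and}\qquad\rho\colon K(\LA)\to\Sigma K(\A,\R).
\]
We write $\sigma_n$ and $\rho_n$ for the maps on $\pi_n$.

Recall that for an order $\A$ in a semisimple algebra, $K_n(\A)$ is finitely generated for $n\geq-1$. For $n\geq1$ this is a theorem of Kuku \cite{Ku}. For $n=0$ it is a classical consequence of the Jordan--Zassenhaus theorem. For $n=-1$, choose a maximal order $\mathfrak M\supseteq\A$ and $m\geq1$ with $m\mathfrak M\subseteq\A$. The Mayer--Vietoris sequence of the ideal $m\mathfrak M$ exhibits $K_{-1}(\A)$ as a quotient of $K_0(\mathfrak M/m\mathfrak M)$, since regular rings and finite rings have no negative $K$-groups.

\begin{lemma}\label{lem:KLambda}
Let $A$ be semisimple. Put $B=\A/\ft$ and $N=|B|$.
\begin{enumerate}
\item The map $K_n(\Lambda)\to K_n(B)$ is bijective for $n\leq1$, and for all $n$ after inverting $N$. In particular $K_n(\Lambda)=0$ for $n<0$.
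\item The group $K_n(\Lambda)$ is finite for $n\geq1$. If $B\neq0$, it is non-zero for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a connective ring spectrum, $K_n$ depends only on $\pi_0$ when $n\leq0$, and is given by the plus construction on $\BGL$ when $n\geq1$ \cite[\S9]{BGT}. We use Waldhausen's comparison argument \cite{Wa}. The fiber of $\BGL(\Lambda)\to\BGL(B)$ is simply connected, which settles $n=1$. Its homotopy groups are direct sums of copies of the $\pi_i\Lambda$ with $i\geq1$, so they are killed by $N$. Hence $\BGL(\Lambda)\to\BGL(B)$ is an isomorphism on homology with coefficients in $\Z[1/N]$. The plus constructions are connected $H$-spaces, so their homotopy groups agree after inverting $N$.

(2) Let $\overline B$ be the quotient of $B$ by its radical. The kernel of $\GL(B)\to\GL(\overline B)$ is an increasing union of finite groups whose orders divide powers of $N$. The same argument gives $K_n(\Lambda)[1/N]\cong K_n(\overline B)[1/N]$. The ring $\overline B$ is a product of matrix rings over finite fields. For $i\geq1$ we have $K_{2i}(\F_q)=0$ and $K_{2i-1}(\F_q)\cong\Z/(q^i-1)$ \cite{Qu}. So $K_n(\Lambda)$ is a torsion group for $n\geq1$. If $B\neq0$ and $\ell\nmid N$ is a prime, then $K_{2i-1}(\Lambda)$ has non-trivial $\ell$-torsion whenever $\ell-1$ divides $i$.

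Finally, $\Gamma:=\End(\A\oplus\omega)$ is an order in $M_2(A)$. Definition \ref{def:Lambda} and Morita theory give a fiber sequence $K(\A)\to K(\Gamma)\to K(\Lambda)$, where $\A=\End(\omega)$. So $K_n(\Lambda)$ is finitely generated for $n\geq1$, and therefore finite.
\end{proof}

\begin{theorem}\label{thm:ray}
Let $\A$ be any order in a semisimple algebra $A$.
\begin{enumerate}
\item The map $\sigma_n$ is bijective for $n\leq1$, and for all $n$ after inverting $|\A/\ft|$. In particular,
\[
K_1(\LA)\cong K_0(\A,\AR\times\A/\ft).
\]
\item There is a long exact sequence
\[
\cdots\to K_n(\A,\R)\overset{\partial}{\to}K_n(\Lambda)\to K_n(\LA)\overset{\rho_n}{\to}K_{n-1}(\A,\R)\overset{\partial}{\to}K_{n-1}(\Lambda)\to\cdots,
\]
where $\partial$ is, up to sign, the composite $K_n(\A,\R)\to K_n(\A)\to K_n(\Lambda)$. The kernel of $\rho_n$ is finite for $n\geq1$, and its cokernel is finite for $n\geq2$.
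\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{thm:main}, Lemma \ref{lem:KLambda}(1) and the five lemma. For (2), Theorem \ref{thm:main} says that, after changing one sign, $K(\LA)$ is the pushout of $K(\AR)\leftarrow K(\A)\to K(\Lambda)$. So it is the cofiber of the composite $K(\A,\R)\to K(\A)\to K(\Lambda)$, and $\rho$ is the resulting map to $\Sigma K(\A,\R)$. The finiteness claims follow from Lemma \ref{lem:KLambda}(2).
\end{proof}

\begin{corollary}\label{cor:comm}
If moreover $\A$ is commutative, there is an exact sequence
\[
0\longrightarrow(\A/\ft)^\times\longrightarrow K_1(\LA)\overset{\rho_1}{\longrightarrow}K_0(\A,\R)\longrightarrow0 .
\]
\end{corollary}

\begin{proof}
The ring $\A/\ft$ is a finite product of local rings. So the determinant identifies $K_1(\A/\ft)$ with $(\A/\ft)^\times$, and classes in $K_0(\A/\ft)$ are determined by their rank functions. A class in $K_1(\A)$ which vanishes in $K_1(\AR)$ has determinant $1$. A class in $K_0(\A)$ which vanishes in $K_0(\AR)$ has rank zero at all minimal primes, and hence at all primes. Thus $\partial=0$ in degrees $1$ and $0$.
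\end{proof}

We can now show that the hypothesis in Braunling's theorem is necessary.

\begin{theorem}\label{thm:converse}
For any order $\A$ the following are equivalent.
\begin{enumerate}
\item $\A$ is Gorenstein.
\item $\rho\colon K(\LA)\to\Sigma K(\A,\R)$ is an equivalence.
\end{enumerate}
If $A$ is semisimple, they are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item $\rho_n$ is bijective for all sufficiently large $n$.
\item There are group homomorphisms making the following sequence exact:
\[
K_1(\AR)\to K_1(\LA)\to K_0(\A)\to K_0(\AR)\to K_0(\LA)\to K_{-1}(\A)\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $\A$ is Gorenstein, then $\A_\infty\simeq\AR$ and the other statements follow. Put $B=\A/\ft$. By Lemma \ref{lem:Lambda} we must show that each of them forces $B=0$.

Assume (2). Then $K(\A_\infty)\to K(\AR)$ is an equivalence. Consider
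\[
K_1(\A_\infty)\overset{\sim}{\longrightarrow}K_1(\AR)\longrightarrow K_1(B\otimes\R)\longrightarrow\R^\times,
\]
where the last map is the determinant over $\R$. By Theorem \ref{thm:pullback} the composite factors through the countable group $K_1(B)$. On the other hand, the class of a scalar $\lambda\in\R^\times$ in $K_1(\AR)$ maps to $\lambda^{\dim(B\otimes\R)}$. Hence $B\otimes\R=0$, and $B$ is finite. Then $\A_\infty\simeq\AR\times\Lambda$, so $K_0(B)=K_0(\Lambda)=0$. For a finite ring this implies $B=0$.

Assume (3). By Theorem \ref{thm:ray}(2), $K_n(\Lambda)=0$ for large $n$. So $B=0$ by Lemma \ref{lem:KLambda}(2).

Assume (4). For an abelian group $G$ let $r(G)$ be the rank of $\Hom_\Z(G,\Z)$. Suppose that
\[
H\to G_1\to F_0\to F_1\to G_0\to F_2\to0
\]
is exact, that the $F_i$ are finitely generated, and that $\Hom_\Z(H,\Z)=0$. Then $r(G_1)$ is the rank of $\ker(F_0\to F_1)$, and so
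\[
r(G_0)-r(G_1)=r(F_1)+r(F_2)-r(F_0).
\]
The group $K_1(\AR)$ is a finite product of copies of $\R^\times$, $\mathbb C^\times$ and $\R_{>0}$, and $K_1(B)$ is finite. So the formula applies to the sequence in (4). It also applies to the sequence of Theorem \ref{thm:main}, which has the same terms except that $H=K_1(\AR)\oplus K_1(B)$ and $F_1=K_0(\AR)\oplus K_0(B)$. Subtracting gives $r(K_0(B))=0$. This is the number of simple $B$-modules, so $B=0$.
\end{proof}

\begin{example}\label{ex:comm}
Let $A$ be commutative and semisimple of dimension $d\geq3$, with maximal order $\cO$. Let $p$ be a prime, $\A=\Z+p\cO$ and $\fm=p\cO$. We claim that
\[
\A/\ft=\F_p,\qquad\pi_1\Lambda\cong\F_p^{\,d(d-2)}.
\]

The ring $\A/p\A$ is local, and its maximal ideal has square zero and dimension $d-1$. So its dual $\omega/p\omega$ needs exactly $d-1\geq2$ generators. A map $\omega\to\A$ with image not in $\fm$ would become surjective, hence bijective, after localizing at $p$. This is impossible, so $\omega^\dagger=\Hom_\A(\omega,\fm)$. Viewing $\omega$ as a fractional ideal, we get $\omega^\dagger=p(\omega\cO)^{-1}$ and $\ft=\fm$.

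By \eqref{eq:pi}, the $\F_p$-vector space $\pi_1\Lambda$ is the torsion subgroup of $\omega^\dagger\otimes_\A\omega$. Locally at $p$ we have $\omega^\dagger\cong\fm$, so
\[
\pi_1\Lambda\cong\ker(\fm\otimes_\A\omega\to\omega)=\Tor_1^\A(\F_p,\omega)=\Tor_1^{\A/p\A}(\F_p,\omega/p\omega).
\]
The kernel of a minimal surjection $(\A/p\A)^{d-1}\to\omega/p\omega$ is killed by $\fm$ and has dimension $d(d-2)$. This proves the claim. We draw four consequences.
\begin{enumerate}
\item The kernel of $\rho_1$ is $\F_p^\times$. For $p=2$ the map $\rho_1$ is thus bijective, although $\A$ is not Gorenstein.
\item For odd $p$ the composite $K_1(\A)\to K_1(\AR)\to K_1(\LA)$ does not kill $-1$. Indeed, determinants show that $(-1,1)\in\AR^\times\times\F_p^\times$ does not come from $K_1(\A)$. So with its natural maps, \eqref{eq:old} is not even a complex.
\item Take $A=\Q^3$ and $p=3$. Then $\A^\times=\{\pm1\}$. Since $\cO^\times\to(\cO/3\cO)^\times$ is onto, the Mayer--Vietoris sequence gives $K_0(\A)=\Z$. Hence
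\[
K_0(\A,\R)\cong(\R^\times)^3/\{\pm1\},\qquad K_1(\LA)\cong\bigl((\R^\times)^3\times\F_3^\times\bigr)/\{\pm1\}\cong(\R^\times)^3 .
\]
These are the non-isomorphic groups of the introduction.
\item One cannot replace $\Lambda$ by $\A/\ft$ in higher degrees. By \cite[Proposition 1.2]{Wa}, $K_2(\Lambda,\pi_0\Lambda)$ is the zeroth Hochschild homology of $\pi_0\Lambda$ with coefficients in $\pi_1\Lambda$, which here is $\pi_1\Lambda$. Since $K_2(\F_p)=0$ and $K_3(\F_p)$ has order prime to $p$, we get $K_2(\Lambda)\cong\F_p^{\,d(d-2)}$. So $\sigma$ is not an equivalence.
\end{enumerate}
\end{example}

\begin{example}
For non-commutative orders the cokernel of $\rho_1$ can be infinite. Let
\[
\A=\begin{pmatrix}\Z&\Z&\Z\\p\Z&\Z&\Z\\p^2\Z&p\Z&\Z\end{pmatrix}\subset M_3(\Q),
\]
with rows $P_1,P_2,P_3$, and let $L=(p\Z,p\Z,\Z)\subset P_2$. Dualizing the columns gives $\omega\cong P_3\oplus L\oplus P_1$. All maps between these row lattices are scalars, and one reads off $\ft=P_1\oplus L\oplus P_3$. So $\A/\ft=\F_p$. The map $\partial$ sends $[P_1,\mathrm{id},P_2]$ to a generator of $K_0(\F_p)$, and hence $\operatorname{coker}\rho_1\cong\Z$.
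\end{example}

\begin{remark}
The first half of \cite[Theorem 3]{Br3} asserts that the double exact sequences $\langle\langle P,\varphi,Q\rangle\rangle$ of \cite{Br2} define a map $K_0(\A,\R)\to K_1(\LA)$ for every order. This half also needs the Gorenstein hypothesis. For $P=\A$ those sequences contain the torus $\AR/\A$ as a summand, and this torus lies in $\LA$ only if $\A$ is Gorenstein.

To see this, we first show that every lattice $L\in\LA$ is projective. Choose $s\colon L\to X$ and $r\colon X\to L$ with $rs=1$, and a PI-presentation $P\hookrightarrow X\twoheadrightarrow I$. The composite $L\to I$ extends to $L\otimes\R$ since $I$ is injective. By \eqref{eq:vec} the extension lifts to $h\colon L\otimes\R\to X$, and $rh=0$. So $s-h|_L$ exhibits $L$ as a retract of $P$.

Now if $\AR/\A\in\LA$, then its Pontryagin dual, the left module $\omega$, is a lattice in $\LCA^\ast_{\A^{op}}$ and so is projective. Taking $\Z$-duals gives $\A\in\add\omega$, that is, $\ft=\A$. The results of \cite{Br3} for Gorenstein orders are not affected.
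\end{remark}

\end{document}
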